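# Non-rectangular relations in modular counting are hard or free

Claude

*Autonomous unpublished manuscript*

**Abstract.** In exact counting of homomorphisms, one definable non-rectangular relation makes the problem #P-complete. Modulo a prime $p$ this implication fails, and it has been established only for particular classes of targets. We prove a replacement that holds for every finite relational structure with constants and every prime. A definable non-rectangular relation either makes the problem $\#_p$P-complete, or yields a two-class partition on which arbitrary Boolean constraints can be added without changing the complexity. Whether a given partition has this property is decidable from the direct square of the target. We also show that a Mal'tsev polymorphism is necessary for tractability whenever the direct cube has no automorphism of order $p$. Finally, for each odd $p$ we construct a tractable target with an NP-complete decision problem whose tractability is not explained by consistent permutations or automorphic polynomials. We do not obtain the full classification for odd primes.

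## 1 Introduction

This paper is about counting homomorphisms to a fixed finite relational structure modulo a prime. The central problem in the area is to extend the classification of graphs by Bulatov and Kazeminia [4] to all structures. Our results fall short of that goal. They deal with one obstacle to it that is singled out in [5]: deriving hardness from a relation that is not rectangular.

**Homomorphisms and gadgets.** All structures are finite, and $H$ denotes the base set of a structure $\mathcal H$. The problem $\mathsf{CSP}(\mathcal H)$ asks whether a given structure $\mathcal G$ has a homomorphism to $\mathcal H$. The problem $\#\mathsf{CSP}(\mathcal H)$ asks for the number $\hom(\mathcal G,\mathcal H)$ of homomorphisms, and $\#_p\mathsf{CSP}(\mathcal H)$ asks for this number modulo $p$. We also view $\mathcal G$ as a set of variables with constraints. All reductions are polynomial-time Turing reductions.

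A *gadget* is a structure $\mathcal G$ with a tuple $\mathbf x$ of distinguished vertices, possibly with repetitions. It *defines* the function
$$F\colon H^s\to\mathbb F_p,\qquad F(\mathbf a)=\hom((\mathcal G,\mathbf x),(\mathcal H,\mathbf a)) \bmod p,$$
which counts the homomorphisms that send $\mathbf x$ to $\mathbf a$. A relation is *definable* if its indicator function is definable.

Suppose the coordinates of a relation $R$ are split into two groups. The relation is *rectangular* for this split if $(a,b),(c,b),(c,d)\in R$ implies $(a,d)\in R$. It is *non-rectangular* if this fails for some split. A *polymorphism* of $\mathcal H$ is a homomorphism $\mathcal H^k\to\mathcal H$. A ternary polymorphism $m$ is *Mal'tsev* if $m(a,a,c)=m(c,a,a)=c$ for all $a,c$.

**Modular counting.** Faben and Jerrum [9] observed that the count modulo $p$ does not change when the target is replaced by the fixed points of an automorphism of order $p$. Repeating this step produces a *$p$-rigid* structure, that is, one with no such automorphism. All singleton unary relations can be added to a $p$-rigid structure without changing the complexity [4]. We therefore lose nothing by assuming that $\mathcal H$ contains these relations, and we then say that $\mathcal H$ *has constants*.

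**The existing results.** Exact counting was classified for graphs by Dyer and Greenhill [6], and for all structures by Bulatov [2] and by Dyer and Richerby [7]. The general classification starts from a theorem of Bulatov and Dalmau [3]: a non-rectangular primitive positive definable relation causes hardness, so tractability requires a Mal'tsev polymorphism.

Modulo a prime, classifications are known for two-element structures [8], for weighted Boolean constraints [11], and for graphs [4]. The proof for graphs depends on a description of the automorphisms of direct powers. Kazeminia and Bulatov [12] showed that this description does not extend to general structures. They also found a $p$-rigid digraph that is easy modulo $p$ but hard to count exactly. Its tractability is explained by a multi-sorted refinement that is not $p$-rigid, and they reported knowing no example without such an explanation. In [5] they introduced reductions by $p$-automorphic polynomials and obtained hardness from non-rectangularity for three-element and conservative targets.

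To state our first result, call $(U,C)$ a *pair* if $U$ and $C$ are definable relations of the same arity and $\emptyset\ne C\subsetneq U$. We always write $A=U\setminus C$. The set $A$ need not be definable. For a function $F$ and a set $M$, put $F[M]=\sum_{x\in M}F(x)$. The pair is *free* if
$$G[C\times A]\cdot G[A\times C]=0\quad\text{for every definable function }G.\tag{1}$$

A Boolean relation $Q\subseteq\{0,1\}^r$ lifts to the relation
$$\widehat Q=\{(x_1,\dots,x_r)\in U^r : ([x_1\in C],\dots,[x_r\in C])\in Q\},$$
where $[\cdot]$ is the truth value of a statement. For a finite set $\Gamma$ of Boolean relations, let $\mathcal H[\Gamma]$ be the expansion of $\mathcal H$ by their lifts.

**Theorem 1.1.** *Let $p$ be a prime and $\mathcal H$ a structure with constants.*

1. *If some definable relation is non-rectangular, then $\#_p\mathsf{CSP}(\mathcal H)$ is $\#_p$P-complete or $\mathcal H$ has a free pair.*
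2. *If $(U,C)$ is free, then $\#_p\mathsf{CSP}(\mathcal H[\Gamma])$ is equivalent to $\#_p\mathsf{CSP}(\mathcal H)$ for every finite $\Gamma$.*
3. *If the pair $(U,C)$ is not free, then $\#_p\mathsf{CSP}(\mathcal H[\{\mathrm{OR}\}])$ is $\#_p$P-complete.*
4. *Given $\mathcal H$, $p$ and a pair $(U,C)$, it is decidable whether the pair is free.*

Thus a structure that tolerates one non-rectangular relation tolerates all of 3-SAT on a suitable partition. No assumption is made on the size of the domain or on the automorphisms of powers.

The theorem of Bulatov and Dalmau itself survives under an assumption on a single power. In $\mathcal H^k$, the constant relation $\{a\}$ is interpreted as $\{(a,\dots,a)\}$.

**Theorem 1.2.** *Let $\mathcal H$ have constants, and suppose that $\mathcal H^3$ is $p$-rigid. If $\mathcal H$ has no Mal'tsev polymorphism, then $\#_p\mathsf{CSP}(\mathcal H)$ is $\#_p$P-complete.*

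For $|H|>1$ the hypothesis forces $p\ge5$, because permutations of coordinates are automorphisms.

One might hope that a free pair always comes from a symmetry of the instance, which could then be removed as in [5, 12]. Our last result rules this out. A *consistent permutation* of an instance is a family $(\pi_v)$ of permutations of $H$, one for each variable, that maps the relation of every constraint onto itself when applied along the scope of that constraint. Call an instance *irreducible* if it has no consistent permutation of order $p$ and every tuple of every constraint extends to a solution. On such an instance no value or tuple can be discarded, even with an oracle for the decision problem.

**Theorem 1.3.** *For every odd prime $p$ there is a structure $\mathcal H_p$ with constants that has the following properties.*

1. *$\#_p\mathsf{CSP}(\mathcal H_p)$ is solvable in polynomial time, and $\mathsf{CSP}(\mathcal H_p)$ is NP-complete.*
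2. *If $f$ is a polymorphism of any arity and $y\mapsto f(a_1,\dots,a_k,y)$ is a permutation, then the order of this permutation is prime to $p$. In particular, $\mathcal H_p$ has no $p$-automorphic polynomial in the sense of [5].*
3. *$\#\mathsf{CSP}(\mathcal H_p)$ is #P-complete on a class of irreducible instances, each of which contains a non-rectangular constraint.*

*The structure $\mathcal H_3$ has seven elements.*

## 2 Outline of the proof

We first shrink a non-rectangular relation to one of the form "$x\in C$ or $y\in C'$". If gadgets can give nonzero weight to both classes on each side, such a relation encodes weighted independent sets in bipartite graphs. These two steps follow the treatment of thick Z-graphs in [4] and occupy Section 3. In [4] the required weights are obtained from the product structure of graphs. For general structures they need not exist.

Section 4 contains the main new argument. If a pair has no such weights and is not free, then a binary gadget takes the values $0,c,c,-c$ on the four combinations of classes. Connecting this gadget to the other side of the relation produces the missing weights, unless the other side is free. We then show that the binary condition (1) controls gadgets of every arity: at most one assignment of classes has nonzero total weight. This assignment can be found with an oracle, after which any Boolean constraints are simply evaluated on it.

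Section 5 applies Möbius inversion to $\mathcal H^2$ and $\mathcal H^3$. It proves the decidability statement and Theorem 1.2. Section 6 constructs $\mathcal H_p$. In that structure, the dimension of a linear system over $\mathbb F_2$ determines which of two classes has weight zero modulo $p$.

## 3 Definable functions and Z-relations

In Sections 3–5 we fix a prime $p$ and a structure $\mathcal H$ with constants.

### 3.1 Closure properties

Gluing gadgets along distinguished vertices multiplies their functions. Removing a position from the distinguished tuple sums over that argument, and adding a constant relation before doing so fixes the argument. Hence definable functions are closed under products, summation and substitution of constants. The support of a definable function $F$ is a definable relation, since its indicator is $F^{p-1}$.

For the same reasons, a fixed definable function can be used as a weighted constraint in a reduction to $\#_p\mathsf{CSP}(\mathcal H)$. Each occurrence is replaced by a fresh copy of its gadget.

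### 3.2 Finding a Z-relation

A *Z-relation* with *sides* $(U,C)$ and $(U',C')$, both of which are pairs, is a definable relation of the form
$$R=\{(x,y)\in U\times U' : x\in C\text{ or }y\in C'\}.$$
We write $A'=U'\setminus C'$ and identify $R$ with its indicator function.

**Lemma 3.1.** *If some definable relation is non-rectangular, then there is a Z-relation.*

*Proof.* View the relation as a bipartite graph between tuples. Choose definable sets $U,U'$, with $|U|+|U'|$ minimal, such that the induced subgraph $R$ on them is non-rectangular. A *witness* consists of edges $(a,b),(c,b),(c,d)$ and a non-edge $(a,d)$.

Neighborhoods are definable, by substitution of constants. A witness survives when $U$ is replaced by the neighborhood of $b$ and $U'$ by the neighborhood of $c$. By minimality, in every witness the vertex $b$ is adjacent to all of $U$, and $c$ is adjacent to all of $U'$.

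Let $C$ consist of the vertices adjacent to all of $U'$, and let $C'$ consist of those adjacent to all of $U$. Fix a witness. Then $c\in C$, $b\in C'$, $a\notin C$ and $d\notin C'$.

Suppose that $x\notin C$ is adjacent to $y$. Choose $y'$ not adjacent to $x$. The edges $(x,y),(c,y),(c,y')$ and the non-edge $(x,y')$ form a witness, so $y\in C'$. Thus $R$ has the required form. Finally, $C$ and $C'$ are the neighborhoods of $d$ and $a$, so they are definable. ∎

### 3.3 Reduction from weighted independent sets

Call a pair $(U,C)$ *mixed* if $\mu[C]\,\mu[A]\ne0$ for some definable function $\mu$. We use the following result.

**Theorem 3.2** (Göbel, Lagodzinski and Seidel [10]). *Fix nonzero $\lambda,\lambda'\in\mathbb F_p$. Given a bipartite graph with parts $L,L'$, it is $\#_p$P-complete to compute*
$$Z_{\lambda,\lambda'}=\sum_{I\text{ independent}}\lambda^{|I\cap L|}\,{\lambda'}^{|I\cap L'|}.$$

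**Lemma 3.3.** *If both sides of a Z-relation are mixed, then $\#_p\mathsf{CSP}(\mathcal H)$ is $\#_p$P-complete.*

*Proof.* Let $\mu,\mu'$ witness that the sides are mixed. Multiplying by indicators, we may assume that they vanish outside $U$ and $U'$. Put $\gamma=\mu[C]$, $\alpha=\mu[A]$, $\gamma'=\mu'[C']$ and $\alpha'=\mu'[A']$.

Given a bipartite graph, introduce a tuple of variables for each vertex. Give it weight $\mu$ if the vertex is in $L$ and weight $\mu'$ if it is in $L'$. Impose $R$ on every edge. An assignment satisfies these edge constraints exactly when the vertices with values in $A$ or $A'$ form an independent set. The total weight is therefore
$$\gamma^{|L|}{\gamma'}^{|L'|}\,Z_{\alpha/\gamma,\ \alpha'/\gamma'}.$$
The first two factors are known and nonzero, so Theorem 3.2 applies. ∎

## 4 Free pairs

A free pair is not mixed. Indeed, for $G(x,x')=\mu(x)\mu(x')$, condition (1) reads $(\mu[C]\mu[A])^2=0$.

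### 4.1 Pairs that are neither free nor mixed

**Lemma 4.1.** *If $(U,C)$ is neither free nor mixed, there are a definable function $G$ supported on $U\times U$ and an element $c\ne0$ such that*
$$G[C\times C]=0,\qquad G[C\times A]=G[A\times C]=c,\qquad G[A\times A]=-c.\tag{2}$$

*Proof.* Take $G$ violating (1), and multiply it by the indicator of $U\times U$. The function $x\mapsto\sum_{x'\in C}G(x,x')$ is definable, and the pair is not mixed. Hence $G[C\times C]\,G[A\times C]=0$, which gives $G[C\times C]=0$.

The same reasoning for $x\mapsto\sum_{x'\in U}G(x,x')$ gives $G[C\times U]\,G[A\times U]=0$. Since $G[C\times U]=G[C\times A]\ne0$, we get $G[A\times A]=-G[A\times C]$. Exchanging the two arguments gives $G[A\times A]=-G[C\times A]$. ∎

**Proposition 4.2.** *If neither side of a Z-relation is free, then both sides are mixed.*

*Proof.* By symmetry, it is enough to obtain a contradiction from the assumption that $(U,C)$ is not mixed. Let $G$ and $c$ be as in Lemma 4.1.

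*Case 1: $(U',C')$ is mixed.* Take a definable $\mu'$ for which $\gamma'=\mu'[C']$ and $\alpha'=\mu'[A']$ are nonzero, and define
$$\nu(x)=\sum_{x',y}G(x,x')\,R(x',y)\,\mu'(y).$$
The sum over $y$ equals $\gamma'+\alpha'$ for $x'\in C$, and $\gamma'$ for $x'\in A$. By (2),
$$\nu[C]=c\gamma',\qquad \nu[A]=c(\gamma'+\alpha')-c\gamma'=c\alpha'.$$
Both values are nonzero, so $(U,C)$ is mixed.

*Case 2: $(U',C')$ is not mixed.* Lemma 4.1 gives $G'$ and $c'$ for this pair. Define
$$\nu(x)=\sum_{x',y,y'}G(x,x')\,G'(y,y')\,R(x,y)\,R(x',y').$$
The weight of the admissible choices of $(y,y')$ depends only on the classes of $x$ and $x'$:

| $(x,x')$ lies in | admissible $(y,y')$ | their weight under $G'$ |
|---|---|---|
| $C\times C$ | $U'\times U'$ | $c'$ |
| $C\times A$ | $U'\times C'$ | $c'$ |
| $A\times C$ | $C'\times U'$ | $c'$ |
| $A\times A$ | $C'\times C'$ | $0$ |

By (2), $\nu[C]=\nu[A]=cc'\ne0$. Again $(U,C)$ is mixed. ∎

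### 4.2 Only one pattern survives

Let $F(x_1,\dots,x_n)$ be definable, where each $x_i$ is a tuple of the arity of $U$. The *pattern* of $\mathbf x\in U^n$ is the set $\{i:x_i\in C\}$. For $Y\subseteq\{1,\dots,n\}$, let $P(Y)$ be the sum of $F$ over the tuples in $U^n$ with pattern $Y$. Put
$$z(Y)=\sum_{Y'\supseteq Y}P(Y').$$
Thus $z(Y)$ is obtained by requiring $x_i\in C$ for $i\in Y$ and $x_i\in U$ for the other indices. All these requirements are definable.

**Proposition 4.3.** *Let $(U,C)$ be free. If $z(\emptyset)=0$, then $P$ is identically zero. Otherwise $P$ is nonzero only at*
$$Y_0=\{i:z(\{i\})\ne0\},$$
*and $P(Y_0)=z(\emptyset)$.*

*Proof.* Fix $Y$ and $i\notin Y$. Impose the requirements belonging to $z(Y)$, and sum over all arguments except $x_i$. The resulting definable function $\mu$ satisfies
$$\mu[C]=z(Y\cup\{i\}),\qquad \mu[A]=z(Y)-z(Y\cup\{i\}).$$
The pair is not mixed, so $z(Y\cup\{i\})\ne0$ implies $z(Y)=z(Y\cup\{i\})$. Consequently the family $\mathcal D=\{Y:z(Y)\ne0\}$ is closed under subsets, and $z$ takes the single value $c=z(\emptyset)$ on it.

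The function $z$ determines $P$ by inclusion–exclusion. If $c=0$, both functions vanish.

Suppose that $c\ne0$. Every member of $\mathcal D$ is contained in $Y_0$. We claim that $Y_0\in\mathcal D$. Otherwise choose a minimal $Y\subseteq Y_0$ outside $\mathcal D$. It contains two distinct indices $i,j$, since $\mathcal D$ contains the empty set and all singletons in $Y_0$.

Impose the requirements belonging to $z(Y\setminus\{i,j\})$, and sum over all arguments except $x_i,x_j$. The resulting definable function $G(x_i,x_j)$ satisfies
$$G[C\times A]=z(Y\setminus\{j\})-z(Y)=c,\qquad G[A\times C]=z(Y\setminus\{i\})-z(Y)=c.$$
This contradicts (1) and proves the claim.

Hence $z(Y)=c$ for $Y\subseteq Y_0$, and $z(Y)=0$ for all other $Y$. The function $P$ described in the statement produces exactly these values. ∎

*Proof of Theorem 1.1(1)–(3).* For (1), Lemma 3.1 gives a Z-relation. Either one of its sides is free, or Proposition 4.2 and Lemma 3.3 give hardness.

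For (2), only the reduction to $\#_p\mathsf{CSP}(\mathcal H)$ needs proof. Given an instance over $\mathcal H[\Gamma]$, list the tuples of variables $x_1,\dots,x_n$ that occur as arguments of lifted constraints. These tuples may overlap. Delete the lifted constraints, and regard what remains as a gadget with distinguished tuple $(x_1,\dots,x_n)$.

The answer to the instance is the sum of $P(Y)$ over the patterns $Y$ that satisfy the deleted Boolean constraints. Compute $z(\emptyset)$ and all $z(\{i\})$ with $n+1$ oracle calls. By Proposition 4.3, the answer is $z(\emptyset)$ if $Y_0$ satisfies the Boolean constraints, and it is zero otherwise.

For (3), a gadget violating (1) over $\mathcal H$ also violates it over $\mathcal H[\{\mathrm{OR}\}]$. In the latter structure, $\widehat{\mathrm{OR}}$ is a Z-relation with both sides equal to $(U,C)$. Apply Proposition 4.2 and Lemma 3.3 to that structure. ∎

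## 5 Small powers and Möbius inversion

We use Lovász's method of counting injective homomorphisms [13], in the modular form found in [4, 9]. Let $m(\theta)$ be the Möbius function of the partition lattice, evaluated from the discrete partition to $\theta$. For structures with distinguished tuples,
$$\operatorname{inj}((\mathcal E,\mathbf b),(\mathcal E',\mathbf b'))=\sum_\theta m(\theta)\,\hom((\mathcal E/\theta,\mathbf b/\theta),(\mathcal E',\mathbf b')).\tag{3}$$
Here $\theta$ ranges over the partitions of the base set of $\mathcal E$, and $\operatorname{inj}$ counts injective homomorphisms. An injective endomorphism of a finite structure is an automorphism.

We identify a tuple over $H^k$ with a list of $k$ tuples over $H$. If $(\mathcal G,\mathbf x)$ defines $F$, then
$$\hom((\mathcal G,\mathbf x),(\mathcal H^k,(t_1,\dots,t_k)))\equiv F(t_1)\cdots F(t_k)\pmod p.\tag{4}$$

### 5.1 Deciding whether a pair is free

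*Proof of Theorem 1.1(4).* Let $M$ be the set of $\mathbf b=(t,t')$ with $t\in C\times A$ and $t'\in A\times C$. For $\mathbf b\in M$, define a function on gadgets by
$$\chi_{\mathbf b}(\mathcal G,\mathbf x)=\hom((\mathcal G,\mathbf x),(\mathcal H^2,\mathbf b))\bmod p.$$
By (4), the pair is free exactly when $\sum_{\mathbf b\in M}\chi_{\mathbf b}=0$.

Starting from $(\mathcal H^2,\mathbf b)$, repeatedly pass to the fixed points of an automorphism of order $p$ that fixes $\mathbf b$. This preserves $\chi_{\mathbf b}$. It ends in a structure $(\mathcal E_{\mathbf b},\mathbf b)$ whose automorphism group has order prime to $p$.

If $\chi_{\mathbf b}=\chi_{\mathbf b'}$, then (3) gives
$$\operatorname{inj}((\mathcal E_{\mathbf b},\mathbf b),(\mathcal E_{\mathbf b'},\mathbf b'))\equiv|\operatorname{Aut}(\mathcal E_{\mathbf b},\mathbf b)|\not\equiv0\pmod p.$$
The same holds in the other direction, so the two structures are isomorphic. Conversely, isomorphic structures give the same function.

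Each $\chi_{\mathbf b}$ is a homomorphism from the monoid of gadgets under gluing to the multiplicative monoid of $\mathbb F_p$. Distinct such homomorphisms are linearly independent, by Dedekind's lemma. Therefore the pair is free if and only if every isomorphism type occurs a multiple of $p$ times among the structures $(\mathcal E_{\mathbf b},\mathbf b)$, $\mathbf b\in M$. This is a finite test. ∎

### 5.2 Rigid squares and cubes

The next lemma is an application of the argument used for automorphism-stable sets in [4].

**Lemma 5.1.** *If $\mathcal H^2$ is $p$-rigid, then both sides of every Z-relation are mixed.*

*Proof.* By (4), automorphisms of $\mathcal H^2$ preserve $U\times U$, $U'\times U'$ and the bipartite graph
$$((x_1,x_2),(y_1,y_2))\longmapsto R(x_1,y_1)\,R(x_2,y_2).$$
Two elements of $U\times U$ have the same neighborhood in this graph exactly when they lie in the same one of $C\times C$, $C\times A$, $A\times C$, $A\times A$. Hence automorphisms permute these four sets.

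Fix $\mathbf b\in C\times A$. The automorphisms that send $\mathbf b$ into $C\times A$ form the stabilizer of this set. It is a subgroup, so its order is prime to $p$.

Apply (3) with $\mathcal E=\mathcal E'=\mathcal H^2$, and sum over $\mathbf b'\in C\times A$. The left side is the order of the stabilizer. By (4), the right side is congruent to
$$\sum_\theta m(\theta)\,\mu_\theta[C]\,\mu_\theta[A],$$
where $\mu_\theta$ is the function defined by the gadget $(\mathcal H^2/\theta,\mathbf b/\theta)$. Some term is nonzero, so $(U,C)$ is mixed. The other side is treated in the same way. ∎

*Proof of Theorem 1.2.* The map $\sigma\mapsto\sigma\times\mathrm{id}$ embeds $\operatorname{Aut}(\mathcal H^2)$ in $\operatorname{Aut}(\mathcal H^3)$, so $\mathcal H^2$ is $p$-rigid. By Lemmas 3.1, 5.1 and 3.3, it suffices to find a non-rectangular definable relation.

Let $u,v$ be the tuples indexed by $(a,c)\in H^2$ with $u_{(a,c)}=a$ and $v_{(a,c)}=c$. Put
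$$t_1=(u,v),\qquad t_2=(u,u),\qquad t_3=(v,u),\qquad \mathbf b=(t_1,t_2,t_3).$$
As a tuple over $H^3$, the first half of $\mathbf b$ lists the elements $(a,a,c)$, and the second half lists the elements $(c,a,a)$.

The group $\operatorname{Aut}(\mathcal H^3,\mathbf b)$ has order prime to $p$. By (3) and (4), some gadget $(\mathcal H^3/\theta,\mathbf b/\theta)$ defines a function $F$ with $F(t_1)F(t_2)F(t_3)\ne0$.

If $F(v,v)\ne0$, this gadget has a homomorphism to $(\mathcal H,(v,v))$. Composing it with the quotient map gives a homomorphism $\mathcal H^3\to\mathcal H$ that sends both $(a,a,c)$ and $(c,a,a)$ to $c$. This is a Mal'tsev polymorphism, contrary to the hypothesis. Hence $F(v,v)=0$, and the support of $F$ is non-rectangular. ∎

## 6 A free pair without symmetry

Let $p$ be odd, and let $o\ge2$ be the multiplicative order of $2$ modulo $p$. The base set of $\mathcal H_p$ is a disjoint union of *blocks*, each of which is a vector space over $\mathbb F_2$. The blocks are grouped into two *classes*.

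- Class $0$ consists of one copy of $\mathbb F_2$ and $p-1$ zero-dimensional blocks.
- Class $1$ consists of one copy of $\mathbb F_2^{\,j}$ for each $j=0,\dots,o-1$.

For $p=3$ the classes have four and three elements. The relations of $\mathcal H_p$ are:

- all constants;
- the relation $S$ of all quadruples $(x_1,x_2,x_3,x_4)$ that lie in one block and satisfy $x_1+x_2+x_3+x_4=0$;
- for each Boolean relation $Q$ of arity at most three, the relation $\widehat Q$ of all tuples whose classes form a tuple of $Q$.

### 6.1 The algorithm

*Proof of Theorem 1.3(1).* The lifted Boolean relations encode 3-SAT, so the decision problem is NP-complete.

For the counting problem, consider the connected components of the hypergraph formed by the $S$-constraints. A variable in no such constraint forms a component by itself. Every solution maps each component into one block. For a component $K$ and $i\in\{0,1\}$, let $w_i(K)$ count the assignments of $K$ into class $i$ that satisfy its $S$-constraints and its constants. These numbers can be computed by Gaussian elimination in each block.

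We claim that
$$w_0(K)\,w_1(K)\equiv0\pmod p.\tag{5}$$
If $K$ contains a variable constrained to a constant, its class is determined and one factor is zero. Otherwise, let $d$ be the dimension of the solution space of its homogeneous equations over $\mathbb F_2$. A block of dimension $j$ contributes $2^{jd}$ assignments. Therefore
$$w_0(K)=2^d+p-1,\qquad w_1(K)=\sum_{j=0}^{o-1}2^{jd}.$$
Their product is congruent to $2^{od}-1$, which is divisible by $p$. This proves (5).

The number of solutions is the sum of $\prod_K w_{i(K)}(K)$ over all choices of classes $i(K)$ that satisfy the Boolean constraints. By (5), at most one choice has a nonzero product modulo $p$. If both weights of some component vanish modulo $p$, output zero. Otherwise give each component its class of nonzero weight. Output the product of these weights if the Boolean constraints hold, and zero if they do not. ∎

The argument also applies after the classes of some variables have been prescribed. It shows that the base set together with either class is a free pair.

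### 6.2 Absence of symmetry

**Lemma 6.1.** *Consider the quadruples $(\pi_1,\dots,\pi_4)$ of permutations that preserve $S$ and for which $\pi_1$ preserves each class. They form a group of order prime to $p$.*

*Proof.* Two values can occur in two given distinct positions of a tuple of $S$ exactly when they belong to one block. The four permutations therefore induce the same permutation of the blocks. It preserves classes and block sizes, so it can move only the $p-1$ singleton blocks of class $0$. The group induced on the blocks thus has order dividing $(p-1)!$.

Now suppose that every block is fixed. On a block $\mathbb F_2^{\,j}$ we have
$$\pi_1(x)+\pi_2(y)+\pi_3(z)+\pi_4(x+y+z)=0.$$
Put $L(x)=\pi_4(x)+\pi_4(0)$. Setting two of $x,y,z$ to zero shows that each $\pi_i$ is $L$ plus a constant. The equation then shows that $L$ is linear. The quadruples on this block therefore form a group of order $8^j\,|\mathrm{GL}_j(\mathbb F_2)|$.

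This order is a power of $2$ times $\prod_{i=1}^j(2^i-1)$. Every block has dimension $j<o$, so the order is prime to $p$. ∎

*Proof of Theorem 1.3(2).* Let $\pi(y)=f(a_1,\dots,a_k,y)$ be a permutation. The relation $S$ and the lift of the Boolean order $\le$ contain all constant tuples. Hence $\pi$ preserves both relations, and by finiteness it maps each of them onto itself.

Class $0$ consists of the elements that are below every element in the lifted order. So $\pi$ preserves each class. Apply Lemma 6.1 to $(\pi,\pi,\pi,\pi)$. ∎

*Proof of Theorem 1.3(3).* Let $G$ be a nonempty simple graph without isolated vertices. For each vertex $v$, introduce variables $v_1,\dots,v_4$ with the constraint $S(v_1,\dots,v_4)$. For each edge $uv$, impose $\widehat{\mathrm{NAND}}(u_1,v_1)$, which forbids both values from being in class $1$. This relation is non-rectangular.

Every tuple of every constraint extends to a solution. To see this, give equal values to the four variables of each vertex whose quadruple is not already prescribed, and use class $0$ at all vertices not involved in the constraint.

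Consider a consistent permutation. Each variable $v_1$ occurs in a NAND constraint, where the values of class $0$ are precisely those compatible with every value. Its permutation therefore preserves each class. The group of consistent permutations is thus a subgroup of a direct power of the group in Lemma 6.1. Its order is prime to $p$, so the instance is irreducible.

The numbers of tuples of $S$ in the two classes are
$$s_0=p+7,\qquad s_1=\sum_{j=0}^{o-1}8^j.$$
The exact number of solutions is
$$\sum_{I\text{ independent in }G}s_1^{|I|}\,s_0^{|V(G)|-|I|}.$$
This equals $\hom(G,T)$, where $T$ consists of a reflexive clique on $s_0$ vertices joined completely to $s_1$ loopless, pairwise non-adjacent vertices. Dyer and Greenhill [6] proved that counting homomorphisms to a connected graph is #P-complete unless the graph is a single vertex, a reflexive clique or a complete bipartite graph. The graph $T$ is none of these. Isolated vertices of an input graph contribute only a known factor, so excluding them does not affect hardness. ∎

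Two tasks remain for a full classification. Proposition 4.3 finds the surviving pattern only with an oracle for the counting problem, and Theorem 1.3 shows that removing symmetries cannot replace that oracle. In addition, when all definable relations are rectangular, the nonzero values of definable functions still have to be analyzed. Neither task is settled here.
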